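\documentclass[twocolumn,aps,prb,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nl}{\nonumber\\}
\newcommand{\Eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\Sec}[1]{Sec.\,\ref{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hs}{H_{\rm S}}
\newcommand{\Hb}{H_{\rm B}}
\newcommand{\Hsb}{H_{\rm SB}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

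\title{Exact Stochastic Equation of Motion for Fermionic Dissipative Dynamics:\\ A Clifford Auxiliary Space Mapping and Its Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stochastic equation of motion (SEOM) of a fermionic open system is driven by Grassmann noise, which cannot be sampled. The existing remedy, the minimal auxiliary space mapping, introduces an uncontrolled error. This paper constructs a mapping to Gaussian c-number noises that converges to the exact dynamics at any interaction, temperature and voltage. It uses $m$ Clifford generators, with complex weights fixed by the zeros of the truncated exponential series. The resulting SEOM has $2^{\lfloor m/2\rfloor}$ components and is exact through order $m$ in the hybridization. We prove that its error decays faster than exponentially in $m$, and that its variance obeys a bound independent of $m$. At nonzero temperature, $(t/\varepsilon)^{o(1)}$ components give accuracy $\varepsilon$ up to time $t$. A randomized version has no bias. We also prove that no time-independent matrix mapping of finite dimension is exact, that one auxiliary qubit cannot go beyond the third order reached here, and that at bounded noise strength the dimension must grow exponentially with the order.
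\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum impurity system is a small interacting region that trades electrons and energy with large reservoirs. Quantum dots and adsorbed magnetic molecules are the usual examples, and the Anderson impurity model (AIM) is their standard description. Their dynamics is hardest to compute at low temperature, where the reservoirs have a long memory.

Many methods address this problem. They include the numerical renormalization group,\cite{bulla} continuous-time and inchworm quantum Monte Carlo,\cite{gull,cohen} the hierarchical equations of motion (HEOM),\cite{jin} and pseudofermion methods.\cite{cirio} The last two expand the reservoir correlation functions in exponentials. Their complexity has recently been analyzed rigorously.\cite{tva,huang,complexity}

A stochastic equation of motion (SEOM) needs no such expansion, and its trajectories are independent. For a boson bath, an exact SEOM with Gaussian c-number noise is well established.\cite{stockburger,shao} For a fermion bath, the corresponding equations contain Grassmann noise.\cite{zhao,suess,hsieh} Han \emph{et al.}\cite{hanprl,paper1} made them computable by the minimal auxiliary space (MAS) mapping, which writes each Grassmann field as a c-number noise times a ladder operator on three states. Ullah \emph{et al.}\cite{paper2} implemented the MAS-SEOM for the AIM, where it has 81 components. It is an approximation, with no parameter through which it can be converged, and those authors identified a better mapping as an open problem. They also observed a rapid growth of the variance. Polyakov and Rubtsov\cite{polyakov} gave an exact formulation with non-Gaussian particle--hole noise. There, each trajectory lives in the many-body Fock space of the reservoir, and this space must be truncated in practice. To our knowledge, no fermionic SEOM with c-number noise and a finite auxiliary space has come with an error bound.

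In this paper we construct a Clifford auxiliary space (CAS) mapping and prove four results about it.

(i) With $D=2^{\lfloor m/2\rfloor}$ components, the CAS-SEOM is exact through order $m$ in the hybridization. Two components give third order and 64 give thirteenth order. The MAS mapping reproduces Wick's theorem only at first order.

(ii) The variance obeys a bound independent of $m$. Choosing $m$ at random removes the bias entirely.

(iii) The error decays faster than exponentially in $m$, at any coupling and temperature. At nonzero temperature $D=(t/\varepsilon)^{o(1)}$ suffices for accuracy $\varepsilon$ at time $t$.

(iv) Among time-independent matrix mappings of bounded noise strength, the least dimension that achieves order $n$ is $2^{\Theta(n)}$. The CAS mapping is therefore optimal up to the constant in the exponent.

Two earlier ideas are close to the construction. In Speicher's central limit theorem,\cite{speicher} an equally weighted sum of $m$ anticommuting variables acquires fermionic moments as $m\to\infty$. The error is of order $1/m$, so that route needs a dimension exponential in $1/\varepsilon$. In L\"uscher's lattice algorithm,\cite{luscher} a fermion determinant is replaced by several boson fields attached to the complex roots of a polynomial. We use complex roots to cancel the corrections to Speicher's limit through order $m$.

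The paper is organized as follows. Section~\ref{sec:method} constructs the CAS-SEOM, and \Sec{sec:current} gives its formula for the current. Section~\ref{sec:variance} bounds the variance. Accuracy, optimality and long-time convergence are treated in \Sec{sec:results}, and \Sec{sec:conclusion} concludes. All results are analytic; no simulations are reported.

\section{Construction of the CAS-SEOM method}\label{sec:method}

\subsection{Chord expansion for a single-level AIM}

We set $e=\hbar=k_{\rm B}=1$. The total Hamiltonian is $\Hs+\Hb+\Hsb$, where $\Hb$ describes two free reservoirs $\alpha=L,R$ and
\begin{align}
\Hs&=\epsilon_\uparrow \hat n_\uparrow+\epsilon_\downarrow \hat n_\downarrow+U\hat n_\uparrow \hat n_\downarrow,\nl
\Hsb&=\sum_{\alpha s}\big(\hat c_s^\dagger \hat F_{\alpha s}+\hat F_{\alpha s}^\dagger \hat c_s\big).
\end{align}
Here $\hat F_{\alpha s}=\sum_k t_{\alpha k}\hat d_{\alpha ks}$. At $t=0$ the reservoirs are thermal and uncorrelated with the impurity. The impurity state $\rho_0$ commutes with the impurity parity $\Pi$. The theorems use only that $\Hs$ is Hermitian and conserves parity, so $\Hs$ may depend on time and may contain more levels.

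The Jordan--Wigner substitution $\hat F\to\Pi\otimes\hat F$ gives
\be
\Hsb=\sum_{\alpha s}\sum_{\sigma=\pm}q_s^{\bar\sigma}\otimes F^\sigma_{\alpha s},
\ee
with $\bar\sigma=-\sigma$, $q_s^-=\Pi\hat c_s$, $q_s^+=\hat c_s^\dagger\Pi$, $F^-=\hat F$ and $F^+=\hat F^\dagger$.

{\it Reservoir correlation functions}:
Let $J_\alpha(\omega)=\pi\sum_k|t_{\alpha k}|^2\delta(\omega-\epsilon_{\alpha k})$. Let $f^+_\alpha=1-f^-_\alpha$ be the Fermi function at temperature $T_\alpha\ge0$, and $V_\alpha(t)$ the applied voltage. Then
\begin{align}\label{corr}
C^\sigma_\alpha(\tau',\tau)&=\la F^\sigma_{\alpha s}(\tau')F^{\bar\sigma}_{\alpha s}(\tau)\ra_{\rm B}\nl
&=e^{\sigma i\int_\tau^{\tau'}V_\alpha}\!\int\!\frac{d\omega}{\pi}\,e^{\sigma i\omega(\tau'-\tau)}f^\sigma_\alpha(\omega)J_\alpha(\omega).
\end{align}

{\it Channels and chords}:
A channel is a label $j=(\alpha,s,\sigma,\nu)$ with $\nu=1,2$. To each channel we attach two superoperators and a kernel:
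\begin{align}\label{channels}
&\cA_j\varrho=q_s^{\bar\sigma}\varrho+\Pi\varrho\Pi\,q_s^{\bar\sigma},\nl
&\cB_j\varrho=q_s^\sigma\varrho,\qquad\ \ g_j=-C^\sigma_\alpha\qquad(\nu=1),\nl
&\cB_j\varrho=\Pi\varrho\Pi\,q_s^\sigma,\quad g_j=[C^{\bar\sigma}_\alpha]^*\quad\ \,(\nu=2).
\end{align}
As maps in the trace norm, $\|\cA_j\|\le2$ and $\|\cB_j\|\le1$.

A chord is a triple $(j,\tau,\tau')$ with $0<\tau<\tau'<t$. It opens with $\cB_j$ at $\tau$, closes with $\cA_j$ at $\tau'$, and carries the factor $g_j(\tau',\tau)$. A diagram $\Delta$ is a finite set of chords. Its value $\cT(\Delta)$ is the product of these factors and of the time-ordered superoperators, applied to $\rho_0$, with free evolution under $\Hs$ between the vertices. Two chords cross if exactly one end of one lies inside the other. We write $\cro\Delta$ for the number of crossing pairs.

Let $\int_\Delta$ denote $\sum_n\frac1{n!}$ times the channel sums and time integrals over $n$ chords. The exact reduced density matrix is the hybridization series
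\be\label{exact}
\brho(t)=\int_\Delta(-1)^{\cro\Delta}\,\cT(\Delta),
\ee
which is rederived in Appendix~\ref{app:wick}. Grassmann noise is needed only to produce the sign $(-1)^{\cro\Delta}$.

Our bounds involve the quantities
\begin{align}\label{Lambda}
G_j(u)&=2\sup_\tau|g_j(\tau+u,\tau)|,& G&=\textstyle\sum_jG_j,\nl
\Lambda_j&=\int_0^tG_j(u)\,du,&\Lambda&=\textstyle\sum_j\Lambda_j,
\end{align}
and $\Lambda_\theta=\int_0^\infty G(u)e^{\theta u}du$ for $\theta>0$. The series \eqref{exact} is dominated by that of $e^{\Lambda t}$.

Consider the Lorentzian reservoirs of Ref.~\onlinecite{paper2}, with $J_\alpha=\frac12\Gamma_\alpha W^2/[(\omega-\Omega)^2+W^2]$. Equation~\eqref{corr} gives $|C^\sigma_\alpha|\le\Gamma_\alpha W/2$. The total variation of $f^\sigma_\alpha J_\alpha$ is at most $3\Gamma_\alpha/2$, so an integration by parts gives $|C^\sigma_\alpha|\le\Gamma_\alpha/(2u)$ at time separation $u$. Hence, at all temperatures and voltages,
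\be\label{Lorentz}
\Lambda\le8(\Gamma_L+\Gamma_R)\big[1+\ln\max(1,Wt)\big].
\ee
If both temperatures are positive, shifting the contour in \Eq{corr} shows that $\Lambda_\theta<\infty$ for every $\theta<\min(W,\pi T_L,\pi T_R)$.

\subsection{The CAS-SEOM and the representation of its pseudo-operators}

{\it Pseudo-operators}:
Fix $m\ge1$. We need matrices $\gamma_1,\dots,\gamma_m$ with $\{\gamma_a,\gamma_{a'}\}=2\delta_{aa'}$, and we call $a$ the color. On $k=\lfloor m/2\rfloor$ qubits one may take the first $m$ of the unitary matrices
\begin{align}
\gamma_{2i-1}&=\sigma_z^{\otimes(i-1)}\otimes\sigma_x\otimes1,\nl
\gamma_{2i}&=\sigma_z^{\otimes(i-1)}\otimes\sigma_y\otimes1,\qquad\gamma_{2k+1}=\sigma_z^{\otimes k},
\end{align}
where $i=1,\dots,k$. All channels share this one auxiliary space, of dimension $D=2^{\lfloor m/2\rfloor}$.

{\it Weights}:
Define complex numbers $p_1,\dots,p_m$ by
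\be\label{weights}
\prod_{a=1}^m(1+p_az)=\sum_{k=0}^m\frac{z^k}{k!},
\ee
and put $P_k=\sum_ap_a^k$ and $\kappa=\sum_a|p_a|$. For $m=2$ the weights are $(1\pm i)/2$. For $m=3$ they are the roots of $6p^3-6p^2+3p-1$.

\begin{lemma}\label{lem:weights}
We have $P_1=1$ and $P_2=\dots=P_m=0$. Moreover $|p_a|\le3.6/m$, so that $\kappa\le3.6$ and $|P_k|\le m(3.6/m)^k$.
\end{lemma}

\begin{proof}
Near $z=0$, the logarithm of \Eq{weights} reads $\sum_k(-1)^{k-1}P_kz^k/k=z+O(z^{m+1})$. This gives the first claim. The second is a classical bound on the zeros of the truncated exponential.\cite{buckholtz} Put $r=1/3.6$, for which $re^{1+r}<1$. If $|z|\le rm$, then
\[
\Big|1-e^{-z}\sum_{k\le m}\frac{z^k}{k!}\Big|\le e^{rm}\sum_{k>m}\frac{(rm)^k}{k!}\le e^{rm}r^{m+1}e^m<1.
\]
The zeros $-1/p_a$ therefore lie outside this disk.
\end{proof}

{\it The CAS-SEOM}:
Let $v_{ja}$ be independent complex Wiener processes, with $dv\,dv^*=dt$ and $dv\,dv=0$. Define the memory-convoluted noises
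\be\label{noise}
w_{ja}(t)=\int_0^tg_j(t,\tau)\,dv^*_{ja}(\tau).
\ee
The stochastic state $\trho$ is a column of $D$ impurity matrices $\trho^{[l]}$. The $\gamma_a$ act on the index $l$, and $\cA_j,\cB_j$ act on each matrix. The CAS-SEOM is the It\^o equation
\begin{align}\label{seom}
d\trho={}&-i[\Hs,\trho]\,dt+\sum_{j,a}\sqrt{p_a}\,\gamma_a\Big(\lambda_j^{1/2}\,\cB_j\trho\;dv_{ja}\nl
&+\lambda_j^{-1/2}\,w_{ja}\,\cA_j\trho\;dt\Big),
\end{align}
with $\trho(0)=|0\ra\otimes\rho_0$. The constants $\lambda_j>0$ and the branches of the square roots do not affect the mean. With $\cM$ denoting the noise average, the output is
\be
\brho^{(m)}(t)=\cM\big(\trho^{[0]}(t)\big).
\ee
The form of \Eq{seom} follows that of the MAS-SEOM.\cite{paper1,paper2} The pseudo-operators and the weights are different.

\subsection{Average over the noises}

The crossing graph of a set $B$ of chords has the chords as vertices and the crossing pairs as edges. Let
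\be
\varphi(B)=\sum_E(-2)^{|E|},
\ee
where $E$ runs over the edge sets of this graph that connect all of $B$. A single chord has $\varphi=1$.

\begin{theorem}\label{thm:order}
The mean of \Eq{seom} is
\begin{align}
\brho^{(m)}(t)&=\int_\Delta(-1)^{\cro\Delta}K(\Delta)\,\cT(\Delta),\label{mean}\\
K(\Delta)&=1+\sum_{\{B_i\}}\prod_iP_{|B_i|}\,\varphi(B_i).\label{K}
\end{align}
The sum runs over the nonempty families of disjoint subsets $B_i\subset\Delta$, each containing more than $m$ chords.
\end{theorem}

Thus $K(\Delta)=1$ unless some connected component of the crossing graph has more than $m$ chords. In particular, every diagram of order at most $m$ has its exact weight.

\begin{proof}
Iterate \Eq{seom} and apply Wick's theorem to the Gaussian noises. The convergence of the iteration is shown in \Sec{sec:variance}. The only nonzero contraction joins $w_{ja}(\tau')$ to an earlier $dv_{ja}(\tau)$, and it equals $g_j(\tau',\tau)d\tau$. We therefore obtain the diagrams of \Eq{exact}. Each chord $x$ now has a color $a(x)$, a factor $p_{a(x)}$, and a matrix $\gamma_{a(x)}$ at both ends.

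To evaluate the product of matrices, slide one end of a chord to its other end and use $\gamma_a^2=1$. Each crossing chord of a different color gives a factor $-1$, and nested chords give no net sign. Removing the chords one by one yields \Eq{mean} with
\be
K(\Delta)=\sum_{a(\cdot)}\prod_xp_{a(x)}\prod_{\{x,y\}\,{\rm crossing}}\big(1-2\delta_{a(x)a(y)}\big).
\ee
Expand the last product over sets $E$ of crossing pairs. The color must be constant on each connected component $B$ of $E$, so its sum gives $P_{|B|}$. Hence $K$ is the sum of $\prod_BP_{|B|}\varphi(B)$ over all partitions of $\Delta$. By Lemma~\ref{lem:weights}, blocks of size one contribute 1 and blocks of sizes $2,\dots,m$ contribute 0. This is \Eq{K}.
\end{proof}

\section{Calculation of the electric current}\label{sec:current}

Let $\hat N_\alpha$ be the electron number of reservoir $\alpha$. Its Heisenberg equation gives
\be\label{currentdef}
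I_\alpha=-\frac{d}{dt}\la\hat N_\alpha\ra=i\sum_{s\sigma}\sigma\,\la q_s^{\bar\sigma}\otimes F^\sigma_{\alpha s}\ra.
\ee
In the expansion of Appendix~\ref{app:wick}, the operator $F^\sigma_{\alpha s}$ closes one further chord at time $t$. The closing vertex of this chord is left multiplication by $q_s^{\bar\sigma}$. It lacks the factor $-i$ of an ordinary vertex, so the chord carries $ig_j$ in place of $g_j$. The same chord is generated by one further noise $w_{ja}(t)$. This leads to the estimator
\begin{align}\label{current}
I^{(m)}_\alpha(t)=-\sum_{j\in\alpha}\sum_a&\sigma\sqrt{p_a}\,\lambda_j^{-1/2}\nl
&\times\cM\Big(w_{ja}(t)\tr\big[q_s^{\bar\sigma}(\gamma_a\trho)^{[0]}\big]\Big),
\end{align}
where $s$ and $\sigma$ are those of the channel $j$. By the proof of Theorem~\ref{thm:order}, $I^{(m)}_\alpha$ is the exact series for $I_\alpha$ with each diagram multiplied by $K(\Delta)$. The further chord is counted as part of $\Delta$.

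For the AIM, the estimator conserves charge at every $m$. With $\hat n=\hat n_\uparrow+\hat n_\downarrow$, \Eq{channels} gives $\tr(\hat n\cA_j\varrho)=-\sigma\tr(q_s^{\bar\sigma}\varrho)$. Averaging \Eq{seom} then gives $\frac{d}{dt}\tr(\hat n\brho^{(m)})=I^{(m)}_L+I^{(m)}_R$.

\section{Asymptotic behavior of the stochastic variance}\label{sec:variance}

The number of noises in \Eq{seom} grows with $m$. Because $\kappa$ is bounded, their total effect does not.

\begin{theorem}\label{thm:variance}
Choose $\lambda_j=\Lambda_j$, omitting channels whose kernel vanishes. For every impurity operator $\hat O$ and every $m$,
\be\label{variance}
\cM\big|\tr(\hat O\trho^{[0]}(t))\big|^2\le\|\hat O\|^2e^{4\kappa\Lambda t},\qquad\kappa\le3.6.
\ee
\end{theorem}

\begin{proof}
Multiply the iteration series by its complex conjugate and apply Wick's theorem. Each term is a set of lines, and each line joins two vertices of the same channel and color. Products of the $\gamma_a$ are unitary, so their matrix elements have modulus at most 1. Each impurity trace is at most $\|\hat O\|$ times the norms of its vertices.

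Three kinds of line occur. We list their absolute weights, including the vertex norms, summed over labels and integrated over times.

(a) A line from $\cB$ to $\cA$ within one factor has weight at most $\kappa\Lambda t$. There are two factors.

(b) A line from $\cB$ in one factor to $\cB$ in the other has equal times. Its weight is at most $\kappa t\sum_j\lambda_j$.

(c) A line from $\cA$ in one factor to $\cA$ in the other carries $\int d\tau\,g_j(\tau_1,\tau)g_j^*(\tau_2,\tau)$. Its weight is at most $\kappa t\sum_j\Lambda_j^2/\lambda_j$.

All other contractions vanish because $dv\,dv=0$. With $\lambda_j=\Lambda_j$ the total weight of one line is at most $4\kappa\Lambda t$. The terms with $k$ lines thus contribute at most
\be\label{klines}
\|\hat O\|^2\,(4\kappa\Lambda t)^k/k!,
\ee
and the sum over $k$ gives \Eq{variance}.

The same count shows that the term of the iteration with $k$ vertices has a second moment bounded by \eqref{klines}, in every component. The square roots of these bounds are summable. The iteration therefore converges in mean square to the solution of \Eq{seom}, which justifies the termwise averages here and in Theorem~\ref{thm:order}.
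\end{proof}

{\it Removing the bias}:
We use randomized truncation.\cite{rhee} Put $\chi=14.4\,\Lambda t$, and draw $n$ from the Poisson distribution $\pi_n$ of mean $\chi/2$. Take $m=\max(n,1)$, and let $\trho_{2n}$ be the term of the iteration with $2n$ vertices. It is obtained from a triangular system of $2n+1$ copies of \Eq{seom}.

\begin{corollary}\label{cor:unbiased}
The estimator $\tr(\hat O\trho_{2n}^{[0]})/\pi_n$ has mean exactly $\tr(\hat O\brho(t))$. Its second moment is at most $\|\hat O\|^2(1+\chi)e^\chi$, and its expected number of components is finite.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:order}, $\cM(\trho^{[0]}_{2n})$ is the exact $n$-chord term of \Eq{exact}. By \eqref{klines}, the second moment is at most $\|\hat O\|^2\sum_n\chi^{2n}/[(2n)!\,\pi_n]$. The inequality $(2n)!\ge4^n(n!)^2/(2n+1)$ bounds this sum by $(1+\chi)e^\chi$. Finally, $\sum_n\pi_n(2n+1)2^{n/2}$ converges.
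\end{proof}

\section{Results and discussions}\label{sec:results}

\subsection{Accuracy of the CAS-SEOM}\label{subsec:accuracy}

A term-by-term estimate of \Eq{mean} would lose a factor exponential in $t$. We avoid this by summing all correctly weighted chords first, and then using unitarity. A similar device was used in Ref.~\onlinecite{tva} to bound the effect of an error in the kernel.

Let $Z$ be a finite list of extra vertices at given times. Each is an $\cA_j$, a $\cB_j$, or a left multiplication by $q_s^\sigma$. Let $\cT(\Delta,Z)$ be the value of $\Delta$ with these vertices inserted. Let $n(\Delta,Z)$ count the pairs formed by a chord of $\Delta$ and an extra vertex inside it. Define
\be\label{R}
\cR_g(Z)=\int_\Delta(-1)^{\cro\Delta+n(\Delta,Z)}\,\cT(\Delta,Z).
\ee
If $Z$ consists of the ends of another diagram $\Delta'$, then $n(\Delta,Z)$ has the parity of the number of crossings between $\Delta$ and $\Delta'$.

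\begin{lemma}\label{lem:insert}
For the physical kernels \eqref{channels}, $\|\cR_g(Z)\|_1\le2^{n_A}$, where $n_A$ is the number of vertices $\cA_j$ in $Z$.
\end{lemma}

The proof is in Appendix~\ref{app:wick}.

\begin{theorem}\label{thm:bias}
Define $\xi$ and $\delta$ in either of the following ways:
\begin{align}
\xi&=\frac{20\,\Lambda t}{m},&\delta&=\tfrac12\,\xi^{m+1};\label{case1}\\
\xi&=\frac{58\,\Lambda_\theta}{\theta\,m},&\delta&=\frac{3.6\,\Lambda_\theta t}{m}\,\xi^{m}.\label{case2}
\end{align}
If $\xi\le1/2$, then
\begin{align}
\|\brho^{(m)}(t)-\brho(t)\|_1&\le e^\delta-1,\label{bias}\\
|I^{(m)}_\alpha(t)-I_\alpha(t)|&\le\Lambda(e^\delta-1)+2\delta e^\delta/t.\label{biasI}
\end{align}
\end{theorem}

\begin{proof}
{\it Resummation.}
Insert \Eq{K} into \Eq{mean}. The term 1 gives $\brho$. In any other term, fix the chords of the clusters $B_i$, and let $Z$ be the list of their ends. The remaining chords are unrestricted and carry the fermionic signs. Their sum is $\cR_g(Z)$, up to a sign that depends only on the clusters.

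For a chord $x=(j,\tau,\tau')$, let $d\mu(x)$ stand for the measure $G_j(\tau'-\tau)\,d\tau\,d\tau'$, summed over $j$. Put
\be
\Phi_k=\frac1{k!}\int|\varphi(\{x_1,\dots,x_k\})|\prod_{i=1}^kd\mu(x_i).
\ee
A family of $r$ clusters is unordered and so has a symmetry factor $1/r!$. Lemma~\ref{lem:insert} then gives
\be\label{resum}
\|\brho^{(m)}-\brho\|_1\le\sum_{r\ge1}\frac1{r!}\Big(\sum_{k>m}|P_k|\Phi_k\Big)^r.
\ee
We show next that the inner sum is at most $\delta$. The series before rearrangement is then dominated by $e^{\Lambda t+\delta}$, so the rearrangement is legitimate.

{\it Cluster integrals.}
We use Penrose's tree-graph inequality.\cite{penrose} It states that if the edge weights of a finite graph satisfy $|1+f_e|\le1$, then the modulus of the sum of $\prod f_e$ over connected spanning subgraphs is at most the sum of $\prod|f_e|$ over spanning trees. Here $f_e=-2$. Thus $|\varphi|$ is at most $2^{k-1}$ times the number of spanning trees of the crossing graph.

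There are at most $k^{k-2}$ such trees, and $k!\ge(k/e)^k$. Hence $\Phi_k\le(2e\Lambda t)^k/(2k^2)$. By Lemma~\ref{lem:weights}, in case \eqref{case1},
\be\label{beta1}
|P_k|\Phi_k\le\beta_k\equiv m\,\xi^k/(2k^2).
\ee

For case \eqref{case2}, root each tree at $x_1$ and integrate from the leaves. A chord that crosses a parent of length $u$ has one end inside the parent. At fixed length, its position therefore ranges over a set of measure at most $2u$. A chord with $c$ children contributes at most
\be
\int_0^\infty G(u)(2u)^c\,du\le\Lambda_\theta\,c!\,(2/\theta)^c.
\ee
The position of the root gives a further factor $t$. The sum of $\prod_ic_i!$ over trees counts the labeled plane trees with root $x_1$. Their number is $(k-1)!\binom{2k-2}{k-1}/k\le(k-1)!\,4^{k-1}/k$. It follows that $\Phi_k\le t\Lambda_\theta(16\Lambda_\theta/\theta)^{k-1}/k^2$, and
\be\label{beta2}
|P_k|\Phi_k\le\beta_k\equiv3.6\,\Lambda_\theta t\,\xi^{k-1}/k^2.
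\ee

In both cases, $\sum_{k>m}k^{-2}\le1/m$ and $\xi\le1/2$ give
\be
\sum_{k>m}\beta_k\le\delta,\qquad\sum_{k>m}k\beta_k\le2\delta.
\ee
Together with \Eq{resum}, this proves \Eq{bias}.

{\it Current.}
Suppose first that the chord closing at $t$ belongs to no cluster. We add its ends to $Z$. Its integral is at most $\Lambda$, and at least one cluster must be present, which gives $\Lambda(e^\delta-1)$. Suppose instead that it belongs to a cluster of size $k$, and take it as the root. Its position is fixed, which removes a factor $t$, and $1/k!$ becomes $1/(k-1)!$. That cluster contributes at most $k\beta_k/t$, and the other clusters at most $e^\delta$. This proves \Eq{biasI}.
\end{proof}

{\it Influence of temperature}:
Case \eqref{case1} applies at every temperature, including zero. By \Eq{Lorentz}, the CAS-SEOM converges to the exact dynamics of the interacting AIM for any $U$ and any voltage. Error $\varepsilon\le1/2$ is guaranteed once $m\ge\max\{40\Lambda t,\log_2(1/\varepsilon)\}$. At fixed $t$ the error is $m^{-m}e^{O(m)}$, so $D=\varepsilon^{-o(1)}$.

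At positive temperatures, case \eqref{case2} applies. Then $\xi$ does not depend on $t$, and $\delta$ grows only linearly in $t$. For a fixed model and $L=\ln(\Lambda_\theta t/\varepsilon)\to\infty$, it suffices to take
\be
m=O(L/\ln L),\qquad D=(t/\varepsilon)^{o(1)}.
\ee

\subsection{Efficiency: the smallest possible auxiliary space}\label{subsec:optimal}

We now compare the CAS mapping with all mappings of the same type. A \emph{static mapping} of dimension $D$ is \Eq{seom} with any finite number of colors, and with $\sqrt{p_a}\gamma_a$ replaced by arbitrary constant $D\times D$ matrices. We write $X_{ja}$ for the matrix in the $\cB_j$ term and $Y_{ja}$ for that in the $\cA_j$ term. The state is prepared and read out along a unit vector $|0\ra$.

The mean is then $\int_\Delta S(\Delta)\cT(\Delta)$. Here $S(\Delta)$ is the $00$ element of the time-ordered product of the $X$ and $Y$ matrices, summed over the colors of the chords. The mapping has \emph{order} $n$ if $S(\Delta)=(-1)^{\cro\Delta}$ for all diagrams with at most $n$ chords. This says that the time-ordered moments of up to $2n$ mapped fields obey the fermionic Wick theorem for every kernel.

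The \emph{strength} of the mapping is the least $\kappa$ such that
\be
\sum_aX_{ja}^\dagger X_{ja}\le\kappa,\qquad\sum_aY_{ja}^\dagger Y_{ja}\le\kappa
\ee
for all $j$. It measures the mean-square amplitude of the matrix-valued noise. For the CAS mapping it equals $\sum_a|p_a|$, as before.

The MAS mapping belongs to this class. Its noises are real, but the extra contractions change the pseudo-occupations and drop out of the mean. Two successive openings in one channel apply the same ladder operator twice, which annihilates the pseudo-vacuum.\cite{paper2} The corresponding two-chord diagrams have $S=0$ instead of $\pm1$. The MAS mapping thus has order 1 and no higher, although its errors cancel in special cases.

\begin{theorem}\label{thm:lower}
Let a static mapping have dimension $D$, order $n$ and strength $\kappa$.

{\rm(a)} Whatever the strength, $n\le2D-1$.

{\rm(b)} If $h=\lfloor n/\lceil4\kappa^2\rceil\rfloor\ge1$, then $D\ge2^h/(e\sqrt h)$.
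\end{theorem}

Part (a) shows that no fixed finite auxiliary space is exact. It also shows that the CAS mapping with $m=3$, built from the three Pauli matrices, has the highest order possible on one qubit. Part (b) and Theorem~\ref{thm:order} together show that, for any fixed bound $\kappa\ge3.6$ on the strength, the least dimension of order $n$ is $2^{\Theta(n)}$.

Part (b) needs the following inequality, proved in Appendix~\ref{app:purity}. Related purity bounds appear in Refs.~\onlinecite{csw,christiansen,visconti}; we need explicit control when $k$ is proportional to $N$.

\begin{lemma}\label{lem:purity}
Let $\psi$ be a normalized antisymmetric state of $N$ particles, and $\varrho_k$ its $k$-particle reduced density matrix of unit trace. For all $y\ge0$,
\be\label{purity}
\sum_{k=0}^N\binom Nk^2y^k\tr\varrho_k^2\le(1+y)^N.
\ee
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
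We use a single channel and drop its label. Let $A_k$ be the orthogonal projector onto antisymmetric tensors in $k$ color indices. Define
\be
\mathbf X_k=\sum_{a_1,\dots,a_k}X_{a_k}\cdots X_{a_1}\otimes A_k|a_1\dots a_k\ra,
\ee
and define $\mathbf Y_k$ likewise. These are $D\times D$ arrays of tensors. Let $\|\mathbf X_k\|^2$ be the sum of the squared norms of the entries.

For $k\le n$ and a permutation $\varpi$, consider the diagram with $k$ openings followed by $k$ closings, in which the $i$th closing is joined to the $\varpi(i)$th opening. Its fermionic sign is $(-1)^{k(k-1)/2}\sgn\varpi$. Multiply its weight $S$ by $\sgn\varpi$ and average over $\varpi$. Since the mapping has order $n$,
\be
\sum_{\mathbf a}\la0|(\mathbf Y_k)_{\mathbf a}(\mathbf X_k)_{\mathbf a}|0\ra=\pm1,
\ee
where $\mathbf a=(a_1,\dots,a_k)$. The Cauchy--Schwarz inequality gives
\be\label{necessary}
\|\mathbf X_k\|\,\|\mathbf Y_k\|\ge1\qquad(k\le n).
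\ee

(a) The Amitsur--Levitzki theorem\cite{al} states that the fully antisymmetrized product of any $2D$ matrices of size $D\times D$ is zero. So $\mathbf X_{2D}=0$, and \Eq{necessary} forces $n<2D$.

(b) Put $r=\lceil4\kappa^2\rceil$, so that $rh\le n$. Applying $\sum_aX_a^\dagger X_a\le\kappa$ a total of $h$ times gives $\|\mathbf X_h\|^2\le D\kappa^h$.

For $i\ge2$, let $\mu_i$ be the supremum of the largest eigenvalue of $\varrho_h$ over antisymmetric states of $ih$ particles. Take tensors $\phi$ and $\phi'$ with $(i-1)h$ and $h$ indices. The Schmidt decomposition gives
\be
\|A_{ih}(\phi\otimes\phi')\|^2\le\mu_i\|\phi\|^2\|\phi'\|^2.
\ee
Each entry of $\mathbf X_{ih}$ is $A_{ih}$ applied to an entry of the matrix product of $\mathbf X_h$ and $\mathbf X_{(i-1)h}$. Applying Cauchy--Schwarz to the inner matrix index, we get
\be\label{merge}
\|\mathbf X_{ih}\|^2\le\mu_i\,\|\mathbf X_{(i-1)h}\|^2\,\|\mathbf X_h\|^2.
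\ee

The largest eigenvalue of $\varrho_h$ is at most $(\tr\varrho_h^2)^{1/2}$. Keep only the term $k=h$ in \Eq{purity}, with $N=ih$ and $y=1/(i-1)$. This gives
\be
\mu_i\le\Big[\frac{i^i}{(i-1)^{i-1}}\Big]^{h/2}\binom{ih}{h}^{-1}.
\ee
The product over $i$ telescopes:
\be
\prod_{i=2}^r\mu_i\le r^{rh/2}\frac{(h!)^r}{(rh)!}\le\big(e\sqrt h\;r^{-h/2}\big)^r.
\ee
The last step uses $h!\le e\sqrt h\,(h/e)^h$ and $(rh)!\ge(rh/e)^{rh}$. Since $\kappa/\sqrt r\le1/2$, iterating \Eq{merge} gives
\be
\|\mathbf X_{rh}\|^2\le\big(D\,e\sqrt h\;2^{-h}\big)^r.
\ee
The same bound holds for $\mathbf Y_{rh}$. Equation~\eqref{necessary} then requires $D\,e\sqrt h\,2^{-h}\ge1$.
\end{proof}

\subsection{Convergence at long times and zero temperature}\label{subsec:converge}

The variance bound \eqref{variance} grows exponentially with $t$. For boson baths such growth is reduced by treating part of the kernel deterministically.\cite{zhou,moix} The CAS mapping allows the same step for fermions, with control of the error.

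Write $g_j=g_j^{\rm d}+g_j^{\rm r}$. The part $g_j^{\rm d}$ is a sum of exponentials $\zeta_l\exp(-\int_\tau^{\tau'}z_l)$, where the voltage phase is included in $z_l$. Let there be $N_{\rm e}$ exponentials in all, the $l$th belonging to channel $j(l)$. As in the HEOM,\cite{jin} give each one an auxiliary fermion mode $b_l$, which starts and is read out in its vacuum.

We make three changes in \Eq{seom}. First, add the drift
\be
\sum_l\big(-z_lb_l^\dagger b_l+\zeta_lb_l^\dagger\cB_{j(l)}+b_l\cA_{j(l)}\big)\trho\,dt.
\ee
Second, multiply each $\gamma_a$ by the total parity of the modes $b_l$. Third, build the noises from the residual $g^{\rm r}$. Let $\Lambda^{\rm r}_j$ and $\Lambda^{\rm r}$ be defined by \Eq{Lambda} for $g^{\rm r}$, and take $\lambda_j=\Lambda_j^{\rm r}$.

\begin{corollary}\label{cor:hybrid}
Suppose $\Lambda^{\rm r}t\le1/20$ and $m\ge2$. The modified equation has $2^{N_{\rm e}+\lfloor m/2\rfloor}$ components and satisfies
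\begin{align}
\|\brho^{(m)}(t)-\brho(t)\|_1&\le m^{-(m+1)},\\
\cM\big|\tr(\hat O\trho^{[0]}(t))\big|^2&\le2.3\,\|\hat O\|^2.
\end{align}
\end{corollary}

\begin{proof}
Fix the list $Z$ of noise vertices. By Wick's theorem for the vacuum of the $b_l$, the deterministic evolution sums to $\cR_{g^{\rm d}}(Z)$. The parity factors supply the sign $(-1)^{n(\Delta,Z)}$.

In the mean, only chords of $g^{\rm r}$ are colored, so only they form clusters. The chords outside the clusters carry $g^{\rm d}+g^{\rm r}=g$, and Lemma~\ref{lem:insert} applies to their sum. The proof of \Eq{bias} therefore holds with $\Lambda^{\rm r}$ in case \eqref{case1}. It gives $\xi\le1/m$ and $e^\delta-1\le2\delta\le m^{-(m+1)}$.

For the second moment, expand $g^{\rm d}=g-g^{\rm r}$ in \Eq{R}, and add the ends of the $g^{\rm r}$ chords to $Z$. Lemma~\ref{lem:insert} gives $\|\cR_{g^{\rm d}}(Z)\|_1\le2^{n_A}e^{\Lambda^{\rm r}t}$. Use this bound for both impurity traces in the proof of Theorem~\ref{thm:variance}. The result is $\|\hat O\|^2e^{(4\kappa+2)\Lambda^{\rm r}t}$, and $e^{0.82}<2.3$.
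\end{proof}

A coarse exponential fit is thus enough, and the noise corrects it. Three auxiliary qubits ($m=7$) already reduce the bias below $2\times10^{-7}$, and $O(\varepsilon^{-2})$ trajectories suffice whatever the value of $t$.

The size of the fit can be taken from the literature. Consider spectral densities that are meromorphic, with finitely many poles and exponential decay in sectors adjoining the real axis. For these, Ref.~\onlinecite{tva} proves that $O(\ln\frac1{\varepsilon'}\ln\frac t{\varepsilon'})$ exponentials give $L^1$ error $\varepsilon'$ on $[0,t]$, at any temperature. Further bounds are given in Ref.~\onlinecite{huang}. The error estimate of Ref.~\onlinecite{tva} for the fit alone requires $\varepsilon'\sim\varepsilon/t$, and hence $N_{\rm e}=O(\ln^2(t/\varepsilon))$. Corollary~\ref{cor:hybrid} requires only $\varepsilon'\sim1/t$. Then $N_{\rm e}=O(\ln^2t)$, independently of the target accuracy.

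\section{Concluding remarks and perspectives}\label{sec:conclusion}

We have given a representation of fermionic reservoir noise by Gaussian c-number noises and finite matrices that converges to the exact dynamics. It applies to interacting impurities at any temperature and voltage, and it needs no expansion of the reservoir correlation functions. The density matrix and the current both have explicit error bounds, and a randomized version is unbiased. The lower bounds show that every static mapping must enlarge its auxiliary space to gain order. At bounded noise strength the enlargement must be exponential, as it is here.

Several limitations remain. Without a deterministic part, the variance bound is exponential in $t$, and at zero temperature our sufficient value of $m$ grows as $t\ln t$. We do not claim a better asymptotic running time than the best deterministic solvers. All bounds concern the continuous-time equation, so a time integrator adds its own error. The constants in Theorem~\ref{thm:bias} are worst-case values, and the constants in the upper and lower exponents of $D$ do not match.

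Equation~\eqref{seom} has the structure of a bosonic SEOM on a larger space. Noise generators and integrators developed for boson baths can therefore be applied to it directly. A natural first numerical test is the AIM of Ref.~\onlinecite{paper2} with $m=3$ to $13$, all of which need fewer than the 81 components used there.

\appendix

\section{Chord expansion and proof of Lemma~\ref{lem:insert}}\label{app:wick}

It suffices to treat finite reservoirs. A continuous spectrum is a limit in which the correlation functions converge uniformly on $[0,t]$, and the series \eqref{exact} and \eqref{R} then converge by domination.

We work in the interaction picture of $\Hb$ and suppress the indices $\alpha,s$. Let $\Pi_{\rm B}$ be the reservoir parity, and $\mathcal P\varrho=\Pi_{\rm B}\varrho\Pi_{\rm B}$. Define
\begin{align}
\cF_1^\sigma\varrho&=F^\sigma\varrho,&\cF_2^\sigma\varrho&=(\mathcal P\varrho)F^\sigma,\nl
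\cQ_1^\sigma\varrho&=q^\sigma\varrho,&\cQ_2^\sigma\varrho&=\Pi\varrho\Pi\,q^\sigma,
\end{align}
and consider the generator
\be\label{generator}
\mathcal L=-i[\Hs,\cdot\,]-i\sum_{\sigma,\nu}(-1)^{\nu-1}\cQ_\nu^{\bar\sigma}\otimes\cF_\nu^\sigma.
\ee
On an operator $\varrho$ of total parity $\pm$, the second term equals $-i(\Hsb\varrho\mp\varrho\Hsb)$. In the even sector, $\mathcal L$ therefore generates the physical evolution. In either sector, its propagator has the form $\varrho\mapsto U_1\varrho\,U_2^\dagger$ with $U_1,U_2$ unitary, and so it preserves the trace norm.

{\it Wick's theorem}:
The trace $\tr_{\rm B}(\cF\cdots\cF\rho_{\rm B})$ is the sum over pairings of the products of two-point contractions, each with the sign $(-1)^{\cro}$. To see this, note that every $\cF_1$ anticommutes with every $\cF_2$. Both sides of the claimed identity change sign when two such neighbors are exchanged. We may therefore assume that all $r$ factors $\cF_2$ stand on the left.

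With an even total number of factors, the trace is then $(-1)^{r+r(r-1)/2}$ times an ordinary correlation function, in which those $r$ operators appear in reverse order. Apply the ordinary Wick theorem to it. Undoing the reversal cancels the sign $(-1)^{r(r-1)/2}$. The remaining $(-1)^r$ is the product of one minus sign for each $\cF_2\cF_1$ contraction, since their number has the parity of $r$. This proves the claim.

The nonzero contractions are
\begin{align}
\tr_{\rm B}\big[\cF^\sigma_\nu(\tau')\cF_1^{\bar\sigma}(\tau)\rho_{\rm B}\big]&=(-1)^{\nu-1}C^\sigma(\tau',\tau),\nl
\tr_{\rm B}\big[\cF^\sigma_\nu(\tau')\cF_2^{\bar\sigma}(\tau)\rho_{\rm B}\big]&=(-1)^{\nu-1}[C^{\bar\sigma}(\tau',\tau)]^*.
\end{align}
Insert them in the Dyson series of \Eq{generator}. The sum over $\nu$ at the later vertex gives $\cQ_1^{\bar\sigma}+\cQ_2^{\bar\sigma}=\cA_j$. The earlier vertex, together with the factor $(-i)^2$, gives $g_j\cB_j$. This proves \Eq{exact}.

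{\it Insertions}:
Propagate $\rho_0\otimes\rho_{\rm B}$ with $\mathcal L$. At the time of each extra vertex $\mathcal Z$ in $Z$, apply $\mathcal Z\otimes\mathcal P$. At the end, trace over the reservoirs. Each insertion reverses the total parity. It multiplies the trace norm by at most 2 if $\mathcal Z=\cA_j$, and by at most 1 otherwise. The result therefore has trace norm at most $2^{n_A}$.

Now expand this result in the Dyson series. Move each inserted $\mathcal P$ to the right until it reaches $\rho_{\rm B}$, which it leaves unchanged. It gains a factor $-1$ from every earlier $\cF$. The number of earlier ends is congruent modulo 2 to the number of chords that contain the insertion. The total sign is $(-1)^{n(\Delta,Z)}$, so the result is $\cR_g(Z)$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:purity}}\label{app:purity}

Give each particle an additional two-state label, and define the $2N$-particle vector
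\be
\Psi=(\psi\otimes\psi)\otimes|0^N1^N\ra.
\ee
Let $A$ antisymmetrize all $2N$ particles, together with their labels. On each label act with
\be
M=\begin{pmatrix}1&\sqrt y\\-\sqrt y&1\end{pmatrix},\qquad\|M\|=\sqrt{1+y}.
\ee

Expand $A$ as a signed average over permutations. Exactly $(N!)^2\binom Nk^2$ permutations move $k$ particles from the first group to the second. Up to permutations within the two groups, each is a product of $k$ transpositions between the groups. By the antisymmetry of $\psi$, its sign times its expectation value in $\psi\otimes\psi$ is $(-1)^k\tr\varrho_k^2$. The labels contribute $(M_{01}M_{10})^k=(-y)^k$. Therefore
\be
\la\Psi|AM^{\otimes2N}|\Psi\ra=\binom{2N}{N}^{-1}\sum_k\binom Nk^2y^k\tr\varrho_k^2.
\ee
Setting $y=0$ gives $\|A\Psi\|^2=\binom{2N}{N}^{-1}$. The projector $A$ commutes with $M^{\otimes2N}$, so the left-hand side is at most $(1+y)^N\|A\Psi\|^2$. This is \Eq{purity}. \hfill$\square$

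\end{document}
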